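# Growing preimages in the Game of Life one row at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo and Törmä proved, with the help of a computer, that the finite-support Gardens of Eden of the Game of Life form a co-NP language. We deduce this, with the same padding constant four, from a single inclusion of regular languages by a short induction on rectangles. The density of semilinear preimages follows from a second inclusion. The two inclusions are not proved by hand here. We give a short program that decides them, but we have not run it, so for their truth we rely on the computation of Salo and Törmä.

## 1 Introduction

Let $g$ be Conway's Game of Life [2]. A *Garden of Eden* is a configuration outside the image of $g$. Even if a configuration has finitely many live cells, a preimage has to be specified on the whole plane, and it is not obvious that its existence has a finite witness. Salo and Törmä [4] showed that it has a short one.

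**Theorem 1.** *Let a finite-support configuration be given by a rectangular pattern that contains its live cells. Deciding whether it is a Garden of Eden for $g$ is in co-NP.*

They also proved two structural statements.

**Theorem 2.** *Every preimage under $g$ of a finite-support configuration $y$ is a limit of semilinear preimages of $y$.*

**Theorem 3.** *Let $P$ be a pattern on $[0,M)\times[0,N)$, and let $Q$ be a preimage under $g$ of $P$ surrounded by four layers of zeros. Then $P$ surrounded by infinitely many zeros has a preimage that agrees with $Q$ on $[-1,M]\times[-1,N]$.*

This note shortens the route to these theorems. The argument in [4] replaces entire half-planes of a preimage. To do so it passes from finite words to bi-infinite strips, which takes a pumping lemma and an extra lemma showing that the pumping constant is zero. We enlarge a finite rectangle by one row or column at a time, and neither lemma is needed. For Theorems 1 and 3 the only input is that two rows which can be continued by four rows can also be continued by five. For Theorem 2 we periodize on two sides instead of four. The verification program also becomes shorter, since it needs no pruning or minimization of automata.

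**Where this note falls short.** We did not find a proof that avoids the computer. The facts specific to Life are collected in Theorem 4, and they contain the main difficulty. Appendix A gives a program of about forty lines and proves that it decides them, but that program has not been executed. Until it is, Theorem 4 rests on the published computation of [4]. We therefore offer a simpler deduction and a simpler verifier, and not an independent proof of Theorem 1.

The use of two-row strips, the constants in Theorem 4, and the pigeonhole step in Lemma 1 all come from [4]. That paper answered a question of Oscar Cunningham. The program uses the subset construction of Rabin and Scott [3]. Salo and Törmä later showed that the problem in Theorem 1 is co-NP-hard [5, Theorem 5].

## 2 Definitions

Intervals are intervals of integers. Let $A$ be a finite alphabet with a distinguished symbol $0$. A *pattern* is a map from a subset of $\mathbb Z^2$ to $A$, and a *configuration* is a pattern defined on all of $\mathbb Z^2$. The *support* of a configuration is the set of its nonzero cells. The space of configurations is compact in the product topology.

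A *block* is a $3\times3$ pattern. Throughout, $f$ is a cellular automaton that computes the new value of each cell from the block centred there. We assume that the set of blocks sent to $0$ is invariant under rotation by $90$ degrees. A pattern is *quiet* if every block contained in it is sent to $0$.

For the Game of Life, $A=\{0,1\}$. A block with centre $c$ is sent to $1$ exactly when the sum of its nine cells is $3$ or $3+c$.

For a rectangle $R$, put $R^+=R+[-1,1]^2$. A *preimage* of a pattern $P$ on $R$ is a pattern on $R^+$ whose block at each $v\in R$ is sent to $P_v$. A finite pattern with no preimage is an *orphan*. We write $\mathrm{pad}^\ell(P)$ for $P$ surrounded by $\ell$ layers of zeros, and $\mathrm{conf}(P)$ for its extension by zeros to $\mathbb Z^2$.

A subset of $\mathbb Z^2$ is *linear* if it has the form $v+\mathbb Nv_1+\dots+\mathbb Nv_k$. A configuration is *semilinear* if the positions of each symbol form a finite union of linear sets.

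## 3 Traces

Number the rows of a pattern upward from $0$. We regard a pattern of height two and finite width as a word over $A^2$, and define two kinds of languages.

- For $\ell\ge1$, the language $L_\ell$ consists of the words that form rows $0$ and $1$ of a quiet rectangle of height $\ell+2$.
- The language $L^{\mathrm{per}}$ consists of the words that form rows $0$ and $1$ of a quiet, upward infinite strip in which row $j+3$ equals row $j$ for all $j\ge5$.

In both cases the extension has the same width as the word. By rotation invariance, an inclusion between these languages can be used in any of the four directions.

### 3.1 Periodizable traces

This subsection is needed only for Theorem 2.

**Lemma 1.** *Suppose $L_\ell\subset L^{\mathrm{per}}$ for some $\ell$. If $y$ has finite support, then the semilinear configurations are dense in $f^{-1}(y)$.*

*Proof.* Let $f(x)=y$, and take any $K$ such that the support of $y$ lies in $(-K,K)^2$. We make $x$ semilinear without changing its image or its values on $[-K,K]^2$.

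Columns $K-1,\dots,K+\ell$ of $x$ form a quiet pattern. Apply the hypothesis in the eastward direction to their portion at heights $[-n,n]$, and let $n\to\infty$. By compactness, we can rewrite the columns to the right of column $K$ so that:

- the half-plane starting at column $K-1$ is quiet;
- column $i+3$ equals column $i$ for all $i\ge K+4$.

Blocks centred to the left of column $K$ are untouched, so the image is still $y$. Do the same in the westward direction. Every row of $x$ is now determined by its entries in $[-K-6,K+6]$, so $x$ has only finitely many distinct rows.

Hence there are $h\ge K$ and $p\ge1$ such that rows $h,h+1$ equal rows $h+p,h+p+1$. For $j>h+p+1$, in increasing order, overwrite row $j$ by row $j-p$. Blocks centred at height at most $h+p$ are untouched. Every higher block is a copy of one centred at a height in $(h,h+p]$, and so it is sent to $0$. The image is therefore still $y$. Do the same below height $-K$.

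Both the sequence of rows and the sequence of columns are now eventually periodic in both directions. Thus each axis can be partitioned into finitely many points and one-sided arithmetic progressions so that $x$ is constant on every product of two parts. These products are linear sets. ∎

### 3.2 Stable traces

**Lemma 2.** *Suppose $L_\ell\subset L_{\ell+1}$. Let $P$ be a pattern on $D=[0,M)\times[0,N)$, and let $Q$ be a preimage of $\mathrm{pad}^\ell(P)$. Then $\mathrm{conf}(P)$ has a preimage that agrees with $Q$ on $D^+$.*

*Proof.* Put $y=\mathrm{conf}(P)$. Consider rectangles
$$R=[-a,M+b)\times[-c,N+d),\qquad a,b,c,d\ge\ell .$$
Call $R$ *solved* if $y|_R$ has a preimage that agrees with $Q$ on $D^+$. The rectangle with $a=b=c=d=\ell$ is solved by $Q$. We claim that a solved rectangle stays solved when any one of $a,b,c,d$ is increased by one. By symmetry it suffices to treat $d$.

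Take such a preimage of $y|_R$, and put $t=N+d-\ell$, so that $t\ge N$. The top $\ell+2$ rows of the preimage lie at heights $t-1,\dots,t+\ell$. They form a quiet rectangle, because $y$ vanishes from height $N$ upward. Hence the two rows at heights $t-1$ and $t$ form a word of $L_\ell$, and so of $L_{\ell+1}$. Replace the $\ell$ rows above height $t$ by the $\ell+1$ rows that this membership provides.

Blocks centred below height $t$ are untouched. Blocks centred at heights $t,\dots,t+\ell$ are sent to $0$, as required. No cell of $D^+$ has changed, since the top row of $D^+$ is at height $N\le t$. This proves the claim.

By induction, all rectangles of the above form are solved. Compactness now gives a preimage of $y$ that agrees with $Q$ on $D^+$. ∎

## 4 Application to the Game of Life

**Theorem 4** (Salo and Törmä, computer-assisted). *For the Game of Life,*

(a) $L_4\subset L_5$;

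(b) $L_4\subset L^{\mathrm{per}}$.

Both parts are inclusions of regular languages, and Appendix A gives a decision procedure for them. That they hold follows from two facts verified in [4] (the proof of Theorem 4 and Lemma 5, in the arXiv numbering):

1. Every word of $L_4$ occurs in the bottom two rows of a quiet bi-infinite strip of height six.
2. The bottom two rows of any such strip extend to a quiet upper half-plane in which row $j+3$ equals row $j$ for all $j\ge5$.

Restricting this half-plane to the columns of the word gives (b). Keeping only its first seven rows gives (a).

*Proof of Theorem 2.* Apply Lemma 1 with Theorem 4(b). ∎

*Proof of Theorem 3.* Apply Lemma 2 with Theorem 4(a). ∎

*Proof of Theorem 1.* Let $P$ be an $M\times N$ pattern. A preimage of $\mathrm{conf}(P)$ restricts to a preimage of $\mathrm{pad}^4(P)$, and Theorem 3 gives the converse. Hence $\mathrm{conf}(P)$ is a Garden of Eden if and only if $\mathrm{pad}^4(P)$ is an orphan. This is a polynomial-time reduction to orphans. A preimage of $\mathrm{pad}^4(P)$ has $(M+10)(N+10)$ cells and can be checked block by block, so it is a polynomial-size certificate that $\mathrm{conf}(P)$ is not a Garden of Eden. ∎

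## 5 Questions and additional observations

For rules that treat the centre like the other eight cells, no computation is needed.

**Proposition 1.** *Suppose $A\subset\mathbb N$, and that whether $f$ sends a block to $0$ depends only on the sum of its nine cells. Then Theorems 1, 2 and 3 hold for $f$, with one layer of padding in place of four.*

*Proof.* Let $u,v,w$ be the rows of a quiet rectangle of height three. In the strip $u,v,w,u,v,w,\dots$, each block has the same sum as the lowest block in the same three columns. The strip is therefore quiet, and $L_1\subset L^{\mathrm{per}}\subset L_2$. Apply Lemmas 1 and 2 with $\ell=1$, and argue as in Section 4. ∎

For Life, this repetition fails only at blocks that have sum four and a live cell in the middle column. For example, the rows $011,000,011$ form a quiet block. Appending $011$ creates the block $000,011,011$, whose centre survives.

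The computation in Theorem 4 is needed solely to deal with such blocks. The repair may involve several rows, since [4] exhibits a word in $L_3\setminus L_4$.

**Question 1.** Is there a short proof by hand that $L_\ell\subset L_{\ell+1}$ holds for the Game of Life for some $\ell$?

By Lemma 2, any value of $\ell$ would give a computer-free proof of Theorem 1.

## A Deciding the two inclusions by computer

Read columns from the bottom up, and let $T$ be a set of binary words of a common length. For a word $w=a_1\cdots a_n$ over $\{0,1\}^2$ with $n\ge2$, consider all choices $t_1,\dots,t_n\in T$ for which the columns $a_1t_1,\dots,a_nt_n$ form a quiet pattern. Let $U_T(w)$ be the set of pairs $(t_{n-1},t_n)$ that arise.

If $n=2$, there are no blocks and $U_T(w)=T^2$. Appending a letter $c$ creates new blocks only in the last three columns, so
$$U_T(wc)=\{(t',t'')\in T^2 : \text{the columns } a_{n-1}t,\ a_nt',\ ct'' \text{ are quiet for some } (t,t')\in U_T(w)\}.$$

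Given two such sets $S$ and $T$, the function `included` uses this recurrence to search the finitely many tuples $(a_{n-1},a_n,U_S(w),U_T(w))$. It terminates, and it returns `True` exactly when $U_S(w)\neq\emptyset$ implies $U_T(w)\ne\emptyset$ for all $w$. We use two kinds of sets.

- For $T=\{0,1\}^\ell$, the condition $U_T(w)\neq\emptyset$ means that $w\in L_\ell$.
- For the set $T$ of words $b_2b_3b_4b_5b_6b_7b_5b_6$, it means that $w\in L^{\mathrm{per}}$. Indeed, in the periodic strip every block centred above row $8$ repeats one centred in row $6$, $7$ or $8$.

Words of length less than two belong to all these languages. The last two lines of the program therefore decide parts (a) and (b) of Theorem 4. Only the first of them is needed for Theorems 1 and 3. We have not run the program and make no claim about its running time.

```python
from itertools import product

def words(k):
    return list(product((0, 1), repeat=k))

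def quiet(p, q, r):              # three adjacent columns
    s = [sum(row) for row in zip(p, q, r)]
    return all(sum(s[i-1:i+2]) not in (3, 3 + q[i])
               for i in range(1, len(q) - 1))

def table(T):                    # bit i*n + j encodes (T[i], T[j])
    n = len(T)
    return {(a, b, c): [sum(1 << (j*n + k) for k in range(n)
                            if quiet(a + T[i], b + T[j], c + T[k]))
                        for i in range(n) for j in range(n)]
            for a, b, c in product(words(2), repeat=3)}

def step(U, successors):         # the recurrence for U_T
    V = 0
    for i, mask in enumerate(successors):
        if (U >> i) & 1:
            V |= mask
    return V

def included(S, T):
    F, G = table(S), table(T)
    todo = [(a, b, 2**(len(S)**2) - 1, 2**(len(T)**2) - 1)
            for a, b in product(words(2), repeat=2)]
    seen = set(todo)
    while todo:
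        a, b, U, V = todo.pop()
        if U and not V:
            return False
        for c in words(2):
            new = (b, c, step(U, F[a, b, c]), step(V, G[a, b, c]))
            if new not in seen:
                seen.add(new)
                todo.append(new)
    return True

print(included(words(4), words(5)))                         # (a)
print(included(words(4), [t + t[3:5] for t in words(6)]))   # (b)
```
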